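\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Sus}{\Sigma^\infty_+}
\newcommand{\J}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
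\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\ind}{ind}

\title{A short proof of the motivic Lefschetz trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoyois's fixed-point formula for the trace of an
endomorphism of a smooth proper scheme in stable motivic homotopy theory, over
a general base and with fixed loci of any dimension. We attach a local index to
the endomorphism and compute it by deforming the endomorphism to its normal
derivative. The argument rests on homotopy invariance, localization, stability,
and Atiyah duality. It involves no exceptional functors and no compatibilities
between purity isomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and examples}

Let $B$ be a scheme and $f$ an endomorphism of a smooth proper $B$-scheme
$p\colon X\to B$. The object $\Sus X$ of the stable motivic homotopy category
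$\SH(B)$ is strongly dualizable, so that $f$ has a trace
$\tr(\Sus f)\in\End(\one_B)$. Over a field, $\End(\one_B)$ is the
Grothendieck--Witt ring by a theorem of Morel \cite{Morel}, and the rank of
this trace is the $\ell$-adic Lefschetz number of $f$. The classical trace
formula \cite[Expos\'e III]{SGA5} computes the Lefschetz number from the fixed
points of $f$. Hoyois showed in \cite{Hoyois} that the whole trace can be
computed in this way.

His formula involves three definitions. For $\omega\in\End(\one_X)$, put
\[\int_X\omega\,d\chi=\tr(p_\sharp\omega),\]
where $p_\sharp$ is the left adjoint of $p^*$. An automorphism $\psi$ of a
vector bundle on a scheme $S$ acts on the Thom spectrum of that bundle by a
scalar $\J\psi\in\End(\one_S)$; this applies to a locally free sheaf
$\mathcal E$ through the bundle $\mathbb V(\mathcal E)=\Spec\Sym\mathcal E$.
Finally, let $i\colon X^f\hookrightarrow X$ be the fixed-point scheme and let
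$\phi$ be the endomorphism of its conormal sheaf induced by $\id-i^*(df)$. The
fixed points of $f$ are called \emph{regular} if $q\colon X^f\to B$ is smooth
and $\phi$ is invertible.

\begin{theorem}[{Hoyois \cite[Theorem 1.3]{Hoyois}}]\label{thm:main}
Let $B$ be a quasi-compact quasi-separated scheme. If $f$ is an endomorphism
with regular fixed points of a smooth proper $B$-scheme $X$, then
\[\tr(\Sus f)=\int_{X^f}\J\phi\,d\chi.\]
\end{theorem}

Our purpose is to give a simpler proof of this theorem. It is convenient to
prove a slightly finer statement. An endomorphism $g$ of $\Sus X$ has a
\emph{transfer} $\trf(g)\colon\one_B\to\Sus X$, recalled in
\S\ref{sec:transfer}, whose composite with $\Sus p$ is $\tr(g)$.
Theorem~\ref{thm:main} therefore follows from:

\begin{theorem}\label{thm:transfer}
Under the hypotheses of Theorem~\ref{thm:main},
\[\trf(\Sus f)=\Sus i\circ\trf(q_\sharp\J\phi).\]
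\end{theorem}

\begin{example}
If the fixed points are regular and form a disjoint union of sections
$x_1,\dots,x_n$ of $p$, then
\[\trf(\Sus f)=\sum_j\J{\id-df_{x_j}}\cdot\Sus x_j.\]
For instance, over a finite field, the transfer of the Frobenius endomorphism
is the sum of the rational points of $X$.
\end{example}

The proof goes as follows. A formal computation shows that the transfer of $f$
is Poincar\'e dual to the graph of $f$, taken modulo the complement of the
diagonal (\S\ref{sec:transfer}). This class is supported on $X^f$, where it
determines a \emph{local index} (\S\ref{sec:index}). The local index makes sense
without properness and commutes with base change. We may therefore compute it
after deforming $f$ to a linear endomorphism $\lambda$ of the normal bundle, and
the substitution $(v,w)\mapsto(v,v-w)$ then produces the factor
$\J{\id-\lambda}$.

\begin{example}
Suppose that $f=(f',f'')$ is an endomorphism of $\A^m\times\A^n$ with
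fixed-point scheme $\A^m\times0$. The deformation in question is
\[(z,v)\mapsto\bigl(f'(z,tv),\,t^{-1}f''(z,tv)\bigr).\]
It is conjugate to $f$ where $t$ is invertible, and it is linear in $v$ at
$t=0$. Regularity says exactly that no new fixed points appear at $t=0$.
\end{example}

Let us compare this with earlier work. The proof in \cite{Hoyois} writes both
traces as composites of units, counits, and exchange transformations of the six
operations, and then compares the composites. It requires an explicit
description of the duality, a naturality theorem for the purity isomorphism,
and a series of coherence lemmas
\cite[\S\S3--4 and Appendices A and B]{Hoyois}. Since then, Jin \cite{Jin} has
developed a general theory of motivic local terms, built on K\"unneth formulas
for the exceptional functors and on the fundamental classes of
D\'eglise--Jin--Khan \cite{DJK}. We need none of these tools. In particular, we
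never describe the evaluation and coevaluation of $\Sus X$, and we never
identify a quotient $X/(X-Z)$ with a Thom space, so that there are no such
identifications to compare. Our four inputs are listed in
Theorem~\ref{thm:facts}. They are older than \cite{Hoyois}, do not concern
endomorphisms, and underlie the other approaches as well. (Purity does enter
into their proofs, but only their statements are used here.)

Several of the ideas are borrowed. The transfer comes from Becker--Gottlieb
\cite{BG}, Dold \cite{Dold}, and Dold--Puppe \cite{DP}, and the plan of
localizing the graph along the fixed points is the classical one, which
\cite{Hoyois} also follows. For the identity map,
Proposition~\ref{prop:dual} is a form of the motivic Gauss--Bonnet formula of
Levine--Raksit \cite{LR} and \cite[Theorem 4.6.1]{DJK}.
Proposition~\ref{prop:thom} is a form of relative purity
\cite[\S1.6]{Ayoub}. Computing local terms by deforming a correspondence to the
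normal cone is the method of Varshavsky \cite{Var1,Var2} in \'etale cohomology,
which Jin adapted to contracting correspondences in motivic homotopy theory by
means of nearby cycles. What we contribute is a direct proof of each of the two
propositions just mentioned, and a definition of the local index whose
invariance under deformation is immediate. The computation of the right-hand
side of Theorem~\ref{thm:main} in terms of bilinear forms, for \'etale fixed
points over a field, is a separate result \cite[Theorem 1.9]{Hoyois} which we
do not revisit.

\begin{conventions}
Smooth morphisms are separated and of finite type. Unadorned products are taken
over $B$, and a product $X\times Y$ is an $X$-scheme through the first
projection. In \S\S\ref{sec:review}--\ref{sec:proof} all schemes are noetherian
of finite dimension. The routine passage to a general base is made in
Appendix~\ref{app:limit}.
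\end{conventions}

\section{Review of stable motivic homotopy theory}\label{sec:review}

We regard $\SH(S)$ as an ordinary symmetric monoidal category and write $[E,F]$
for its sets of morphisms. These are modules over $\End(\one_S)$, and
composition is bilinear. A morphism of schemes $\pi$ induces a symmetric
monoidal functor $\pi^*$ with right adjoint $\pi_*$. When $\pi$ is smooth,
$\pi^*$ has a left adjoint $\pi_\sharp$, which commutes with base change and
satisfies the projection formula
$\pi_\sharp(\pi^*E\wedge F)\simeq E\wedge\pi_\sharp F$.

For $\pi\colon Y\to S$ smooth and $W\subset Y$ a closed subset, we abbreviate
\[(Y|W)_S=\Sigma^\infty\bigl(Y/(Y-W)\bigr)\in\SH(S).\]
Thus $(Y|Y)_S=\Sus Y$ and $(S|S)_S=\one_S$. An $S$-morphism $h\colon Y\to Y'$
with $h^{-1}(W')\subset W$ induces a map $(Y|W)_S\to(Y'|W')_S$, which we specify
by giving $h$ on points. When $h$ is the identity we call it a \emph{collapse}.
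On these objects and maps, pullback is given by base change, the smash product
is given by $(Y|W)_S\wedge(Y'|W')_S=(Y\times_SY'|W\times_SW')_S$, and the
functors $(-)_\sharp$ simply change the subscript. The adjoint of
$h\colon\pi_\sharp(Y|W)_Y\to(Y'|W')_S$ is the graph
\begin{equation}\label{eq:graph}
(Y|W)_Y\to\pi^*(Y'|W')_S,\qquad y\mapsto(y,h(y)).
\end{equation}
All of this holds already for pointed presheaves.

For $p\colon X\to B$ smooth with diagonal $\Delta_X$, we set
\[T_X=(X\times X|\Delta_X)_X\in\SH(X).\]
The diagonal and the collapse give maps
\[\one_X\xrightarrow{\ \delta\ }p^*\Sus X=(X\times X|X\times X)_X
\xrightarrow{\ c_X\ }T_X,\]
whose composite we denote by $e_X$. By \eqref{eq:graph}, $\delta$ is the unit of
the adjunction $p_\sharp\dashv p^*$.

An object of $\SH(S)$ is \emph{supported} on a closed subset $W$ if it vanishes
on $S-W$. Such objects form a full subcategory $\SH_W(S)$.

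\begin{theorem}[Morel--Voevodsky, Ayoub, Cisinski--D\'eglise]\label{thm:facts}
\leavevmode
\begin{itemize}
\item[(H)] \textup{Homotopy invariance.} Pullback along $S\times\A^1\to S$ is
fully faithful.
\item[(L)] \textup{Localization.} If $i\colon W\hookrightarrow S$ is a closed
immersion, then $i_*$ is fully faithful with essential image $\SH_W(S)$. Hence
$i^*\colon\SH_W(S)\to\SH(W)$ is an equivalence, and $[E,F]\to[i^*E,i^*F]$ is
bijective for all $E\in\SH(S)$ and $F\in\SH_W(S)$.
\item[(S)] \textup{Stability.} If $s$ is a section of a smooth morphism
$\pi\colon Y\to S$, then the functor $\pi_\sharp s_*\simeq(Y|s(S))_S\wedge(-)$
is an equivalence. In particular, $T_X$ is invertible.
\item[(D)] \textup{Atiyah duality.} If $p\colon X\to B$ is smooth and proper,
then $\Sus X$ is strongly dualizable and the adjoint $\Sus X\to p_*T_X$ of $c_X$
is an isomorphism. Hence a map $\theta\colon\one_B\to\Sus X$ is determined by
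its \emph{Poincar\'e dual} $c_X\circ p^*\theta\colon\one_X\to T_X$.
\end{itemize}
\end{theorem}

Property (H) is built into the definition of $\SH$, and (L) is the stable form
of \cite[\S3, Theorem 2.21]{MV}; see \cite[\S2.3]{CD}. For (S), see
\cite[\S1.5]{Ayoub} or \cite[\S2.4]{CD}. For (D), see
\cite[Th\'eor\`eme 1.7.17]{Ayoub} in the projective case and \cite[\S2.4]{CD} in
general. It is stated there as the invertibility of a natural transformation
$p_\sharp\to p_*\pi_{1\sharp}\Delta_*$, where $\Delta$ is the diagonal immersion
and $\pi_1,\pi_2$ are the projections of $X\times X$. That transformation is
adjoint to
\[p^*p_\sharp\simeq\pi_{1\sharp}\pi_2^*\to
\pi_{1\sharp}\Delta_*\Delta^*\pi_2^*\simeq\pi_{1\sharp}\Delta_*.\]
On $\one_X$ this composite is $c_X$, because (L) identifies the unit
$\one\to\Delta_*\Delta^*\one$ with the collapse
$\one\to(X\times X|\Delta_X)_{X\times X}$.

If $V$ is a vector bundle on $S$, its Thom spectrum $(V|S)_S$ is invertible by
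(S). By definition, $\J\psi$ is the unique scalar such that an automorphism
$\psi$ of $V$ induces $\J\psi\cdot\id$ on $(V|S)_S$.

\section{Duality and the transfer}\label{sec:transfer}

Let $A$ be a strongly dualizable object in a symmetric monoidal category. The
\emph{trace} of a map $h\colon A\to A\wedge M$ is the composite
\[\tr(h)\colon\one\xrightarrow{\coev}A\wedge A^\vee\simeq A^\vee\wedge A
\xrightarrow{\id\wedge h}A^\vee\wedge A\wedge M\xrightarrow{\ev\wedge\id}M.\]
For $M=\one$ this is the usual trace. It is preserved by symmetric monoidal
functors, and for $m\colon M\to M'$, $a\colon\one\to A$, and $b\colon A\to M$ it
satisfies
\begin{equation}\label{eq:trace}
m\circ\tr(h)=\tr((\id\wedge m)\circ h),\qquad\tr(a\wedge b)=b\circ a.
\end{equation}
The first formula is clear, and it reduces the second to the case $b=\id$. In
that case the trace is $(\id\wedge\ev)\circ(\coev\wedge\id)\circ a$, which is
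$a$ by a triangle identity.

Now let $p\colon X\to B$ be smooth and proper, and let
$d\colon\Sus X\to\Sus X\wedge\Sus X$ be the diagonal. The \emph{transfer} of an
endomorphism $g$ of $\Sus X$ is
\[\trf(g)=\tr((g\wedge\id)\circ d)\colon\one_B\to\Sus X.\]
Since $(\id\wedge\Sus p)\circ d=\id$, we have $\Sus p\circ\trf(g)=\tr(g)$ by
\eqref{eq:trace}.

\begin{proposition}\label{prop:dual}
The Poincar\'e dual of $\trf(g)$ is $c_X\circ p^*g\circ\delta$. In particular:
\begin{enumerate}
\item for $f\colon X\to X$ over $B$, the Poincar\'e dual of $\trf(\Sus f)$ is
the map $\one_X\to T_X$, $x\mapsto(x,f(x))$;
\item for $\omega\in\End(\one_X)$, the Poincar\'e dual of $\trf(p_\sharp\omega)$
is $\omega\cdot e_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=p^*\Sus X$. We claim that
\begin{equation}\label{eq:key}
(\id\wedge c_X)\circ p^*d=\delta\wedge c_X\colon A\to A\wedge T_X.
\end{equation}
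The target is $(X^3|W)_X$, where $W$ is the locus of points $(x,y,z)$ with
$x=z$, and the two maps are
\[(x,z)\mapsto(x,z,z)\qquad\text{and}\qquad(x,z)\mapsto(x,x,z).\]
View $X^3$ as a scheme over $X^2$ through $(x,y,z)\mapsto(x,z)$. The same
formulas then define two maps $\one_{X^2}\to(X^3|W)_{X^2}$. Their target is
supported on $\Delta_X$ and they agree over $\Delta_X$, so they are equal by
(L). Applying $\pi_{1\sharp}$ gives \eqref{eq:key}.

Since $p^*$ preserves traces, \eqref{eq:trace} and \eqref{eq:key} now give
\[c_X\circ p^*\trf(g)=\tr\bigl((p^*g\wedge c_X)\circ p^*d\bigr)
=\tr\bigl((p^*g\circ\delta)\wedge c_X\bigr)=c_X\circ p^*g\circ\delta.\]
Assertion (1) is a special case. For (2), note that
$p^*p_\sharp\omega\circ\delta=\delta\circ\omega$ by naturality of the unit.
\end{proof}

\section{The local index of an endomorphism}\label{sec:index}

No properness is assumed in this section. We call a map $K\to F$ in $\SH(Y)$
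\emph{universal along} a closed subset $W$ if $K$ is supported on $W$ and
$[E,K]\to[E,F]$ is bijective for every $E\in\SH_W(Y)$. This property is
unaffected by smashing with an invertible object. For $W=Y$ it means that the
map is an isomorphism.

\begin{lemma}\label{lem:support}
Let $\pi\colon Y\to S$ be a smooth morphism which maps a closed subscheme
$W\subset Y$ isomorphically onto a closed subscheme $W'\subset S$, and let
$K\in\SH_W(Y)$. A map $K\to\one_Y$ is universal along $W$ if and only if its
adjoint $\pi_\sharp K\to\one_S$ is universal along $W'$.
\end{lemma}

\begin{proof}
As $\pi_\sharp$ commutes with base change, it restricts to a functor
$\SH_W(Y)\to\SH_{W'}(S)$. Since $[E,\one_Y]=[\pi_\sharp E,\one_S]$, it suffices
to show that this functor is an equivalence. By (L), base change along $W'\to S$
is an equivalence on both its source and its target, so we may assume that
$W'=S$. Then $W$ is the image of a section $s$, and (L) identifies the functor
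with $\pi_\sharp s_*$, which is an equivalence by (S).
\end{proof}

Let $i\colon Z\hookrightarrow X$ be a closed immersion of smooth $B$-schemes,
and put
\[T_{X,Z}=(X\times Z|\Delta_Z)_X.\]
This object is supported on $Z$, and $i^*T_{X,Z}=T_Z$. The inclusion
$X\times Z\subset X\times X$ induces a map $\iota\colon T_{X,Z}\to T_X$.

\begin{proposition}\label{prop:thom}
The map $\iota\colon T_{X,Z}\to T_X$ is universal along $Z$.
\end{proposition}

\begin{proof}
Fix an inverse $L$ of $T_X$, and let $\pi_1$ and $\pi_2$ be the projections of
$X\times Z$. Smashing the map $(x,z)\mapsto(x,z,i(z))$ with $\pi_1^*L$, we
obtain
\[u_Z\colon K_Z=\pi_1^*L\wedge(X\times Z|\Delta_Z)_{X\times Z}\longrightarrow
\pi_1^*L\wedge\pi_1^*T_X\simeq\one_{X\times Z}.\]
By \eqref{eq:graph} and the projection formula, its adjoint
$\pi_{1\sharp}K_Z\to\one_X$ is $\id_L\wedge\iota$. Lemma~\ref{lem:support},
applied to $\pi_1$ and to $\pi_2$, shows that the following are equivalent:
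\begin{itemize}
\item[(a)] $\iota$ is universal along $Z$;
\item[(b)] $u_Z$ is universal along $\Delta_Z$;
\item[(c)] the adjoint $\pi_{2\sharp}K_Z\to\one_Z$ of $u_Z$ is an isomorphism.
\end{itemize}
When $Z=X$, the map $\iota$ is the identity, so (a) holds and hence (c) holds.
In general $u_Z$ is the pullback of $u_X$ along $\id\times i$. By base change,
the map in (c) for $Z$ is therefore obtained by applying $i^*$ to the map in (c)
for $X$, and so it is an isomorphism.
\end{proof}

\begin{definition}
Let $Z\subset X$ be as above, and let $f$ be a $B$-endomorphism of $X$ such that
$X^f\subset Z$ as sets. The graph $x\mapsto(x,f(x))$ defines a map
\[\gamma_f\colon(X|Z)_X\to T_X.\]
By Proposition~\ref{prop:thom}, there is a unique map
$\tilde\gamma_f\colon(X|Z)_X\to T_{X,Z}$ with
$\iota\circ\tilde\gamma_f=\gamma_f$. The \emph{local index} of $f$ along $Z$ is
\[\ind_Z(f)=i^*\tilde\gamma_f\in[\one_Z,T_Z].\]
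\end{definition}

The maps $\gamma_f$ and $\iota$ commute with any base change $B'\to B$. By
uniqueness, so do $\tilde\gamma_f$ and the local index.

\begin{lemma}\label{lem:linear}
Let $r\colon V\to Z$ be a vector bundle on a smooth $B$-scheme, and let
$\lambda$ be a linear endomorphism of $V$ such that $\id-\lambda$ is invertible.
The local index of $\lambda$ along the zero section is
$\J{\id-\lambda}\cdot e_Z$.
\end{lemma}

\begin{proof}
We have $r^*(V|Z)_Z=(V\times_ZV|V\times_ZZ)_V$, and $\gamma_\lambda$ is the
composite
\[(V|Z)_V\xrightarrow{v\mapsto(v,v)}r^*(V|Z)_Z
\xrightarrow{r^*(\id-\lambda)}r^*(V|Z)_Z
\xrightarrow{(v,w)\mapsto(v,v-w)}T_V.\]
The outer maps do not depend on $\lambda$, and the middle one is multiplication
by $r^*\J{\id-\lambda}$. Hence
$\gamma_\lambda=r^*\J{\id-\lambda}\cdot\gamma_0$, and so
$\ind_Z(\lambda)=\J{\id-\lambda}\cdot\ind_Z(0)$. The graph of the zero
endomorphism lies in $V\times Z$, so that $\tilde\gamma_0$ is the map
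$v\mapsto(v,r(v))$. Its restriction to the zero section is $z\mapsto(z,z)$,
which is $e_Z$.
\end{proof}

\begin{proposition}\label{prop:index}
Let $f$ be an endomorphism with regular fixed points of a smooth $B$-scheme $X$,
and let $Z=X^f$. Then $\ind_Z(f)=\J\phi\cdot e_Z$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the ideal of $Z$, let
$N=\mathbb V(\mathcal I/\mathcal I^2)$, and let
\[D=\Spec_X\mathcal O_X[t,t^{-1}\mathcal I]\longrightarrow\A^1_B\]
be the deformation to the normal cone \cite[Chapter 5]{Fulton}. It is smooth
over $\A^1_B$: its formation commutes with \'etale base change on $X$, and
locally $(X,Z)$ is \'etale over a pair $(\A^{m+n}_B,\A^m_B)$, for which $D$ is
an affine space over $\A^1_B$. The ideal generated by $t^{-1}\mathcal I$ defines
a closed subscheme $\A^1_Z\subset D$. The pair $(D,\A^1_Z)$ restricts to
$(X,Z)\times\mathbb G_m$ over $\mathbb G_m$ and to $(N,Z)$ over $t=0$.

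Since $f$ is the identity on $Z$, pullback of functions along $f$ preserves
$\mathcal I$. Hence $f$ induces an endomorphism $F$ of $D$ over $\A^1_B$. Over
$\mathbb G_m$ it is $f\times\id$. Over $t=0$ it is the linear endomorphism
$\lambda$ of $N$ given by the action of $f$ on $\mathcal I/\mathcal I^2$, and
$\id-\lambda=\mathbb V(\phi)$ is invertible. It follows that $D^F=\A^1_Z$ as
sets.

The local index of $F$ along $\A^1_Z$, relative to the base $\A^1_B$, is
therefore defined. It is a map between the pullbacks of $\one_Z$ and $T_Z$ to
$\A^1_Z$. By (H) it is pulled back from $Z$, so its restrictions to $t=1$ and
$t=0$ agree. As the local index commutes with base change, this says that
$\ind_Z(f)=\ind_Z(\lambda)$. We conclude by Lemma~\ref{lem:linear}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove Theorem~\ref{thm:transfer}. The scheme $Z=X^f$ is smooth and proper
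over $B$. Put $\theta=\trf(q_\sharp\J\phi)\colon\one_B\to\Sus Z$, and consider
the two maps
\[\alpha\colon\one_X\xrightarrow{p^*\theta}(X\times Z|X\times Z)_X\to T_{X,Z},
\qquad
\beta\colon\one_X\to(X|Z)_X\xrightarrow{\tilde\gamma_f}T_{X,Z},\]
in which the unlabeled arrows are collapses. By
Propositions~\ref{prop:dual}\,(2) and~\ref{prop:index},
\[i^*\alpha=c_Z\circ q^*\theta=\J\phi\cdot e_Z=\ind_Z(f)=i^*\beta.\]
Since $T_{X,Z}$ is supported on $Z$, it follows from (L) that $\alpha=\beta$.

Now compose with $\iota$. The map
$\iota\circ\alpha=c_X\circ p^*(\Sus i\circ\theta)$ is the Poincar\'e dual of
$\Sus i\circ\theta$. The map $\iota\circ\beta$ is $x\mapsto(x,f(x))$, which is
the Poincar\'e dual of $\trf(\Sus f)$ by Proposition~\ref{prop:dual}\,(1). By
(D),
\[\trf(\Sus f)=\Sus i\circ\theta.\]
This is Theorem~\ref{thm:transfer}. Composing with $\Sus p$ gives
$\tr(\Sus f)=\Sus q\circ\theta=\tr(q_\sharp\J\phi)$, which is
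Theorem~\ref{thm:main}.\qed

\appendix

\section{Reduction to a noetherian base}\label{app:limit}

Let $B$ be quasi-compact and quasi-separated, and let $X$ and $f$ be as in
Theorem~\ref{thm:main}. By \cite[Theorem C.9]{TT}, $B$ is a cofiltered limit,
with affine transition maps, of schemes $B_\nu$ of finite type over $\mathbb Z$.
Since $X$ is finitely presented, $(X,f)$ is the base change of a pair
$(X_\nu,f_\nu)$ of finite type over some $B_\nu$ \cite[8.8.2]{EGA}. Fixed-point
schemes commute with base change, so after increasing $\nu$ we may assume that
$X_\nu$ is smooth and proper and that the fixed-point scheme $Z_\nu$ of $f_\nu$
is smooth \cite[8.10.5 and 17.7.8]{EGA}. As $Z_\nu$ is flat over $B_\nu$, its
conormal sheaf and the endomorphism $\phi_\nu$ commute with base change.
Increasing $\nu$ once more, we may assume that $\phi_\nu$ is invertible
\cite[8.5.2]{EGA}.

By \S\ref{sec:proof}, Theorems~\ref{thm:main} and~\ref{thm:transfer} hold for
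$f_\nu$. The functor $\SH(B_\nu)\to\SH(B)$ is symmetric monoidal, and base change
commutes with $\Sus$, with Thom spectra, and with the functors $(-)_\sharp$.
These are formal consequences of the definition of $\SH$. This functor therefore
carries the two identities for $f_\nu$ to the same identities for $f$.

\begin{remark}
The noetherian hypothesis served only to quote Theorem~\ref{thm:facts} from
\cite{Ayoub,CD}. The arguments of \S\S\ref{sec:transfer}--\ref{sec:proof} apply
unchanged to any class of schemes, quasi-compact or not, for which the
properties listed in \S\ref{sec:review} are available.
\end{remark}

\begin{thebibliography}{SGA5}

\bibitem[Ayo07]{Ayoub}
J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles
\'evanescents dans le monde motivique, I}, Ast\'erisque \textbf{314} (2007).

\bibitem[BG76]{BG}
J.~C. Becker and D.~H. Gottlieb, \emph{Transfer maps for fibrations and
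duality}, Compositio Math. \textbf{33} (1976), 107--133.

\bibitem[CD19]{CD}
D.-C. Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed
motives}, Springer Monographs in Mathematics, Springer, 2019.

\bibitem[DJK21]{DJK}
F.~D\'eglise, F.~Jin, and A.~A. Khan, \emph{Fundamental classes in motivic
homotopy theory}, J. Eur. Math. Soc. \textbf{23} (2021), 3935--3993.

\bibitem[Dol76]{Dold}
A.~Dold, \emph{The fixed point transfer of fibre-preserving maps}, Math. Z.
\textbf{148} (1976), 215--244.

\bibitem[DP80]{DP}
A.~Dold and D.~Puppe, \emph{Duality, trace, and transfer}, Proceedings of the
International Conference on Geometric Topology (Warsaw, 1978), PWN, 1980,
81--102.

\bibitem[EGA4]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3
and 4, Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

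\bibitem[Hoy14]{Hoyois}
M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier
trace formula}, Algebr. Geom. Topol. \textbf{14} (2014), 3603--3658.

\bibitem[Jin24]{Jin}
F.~Jin, \emph{Trace maps in motivic homotopy and local terms}, Trans. Amer.
Math. Soc. Ser. B \textbf{11} (2024), 215--247.

\bibitem[LR20]{LR}
M.~Levine and A.~Raksit, \emph{Motivic Gauss--Bonnet formulas}, Algebra Number
Theory \textbf{14} (2020), 1801--1851.

\bibitem[Mor12]{Morel}
F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math.
2052, Springer, 2012.

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math.
IH\'ES \textbf{90} (1999), 45--143.

\bibitem[SGA5]{SGA5}
A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$},
Lecture Notes in Math. 589, Springer, 1977.

\bibitem[TT90]{TT}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and
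of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990,
247--435.

\bibitem[Var07]{Var1}
Y.~Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a
theorem of Fujiwara}, Geom. Funct. Anal. \textbf{17} (2007), 271--319.

\bibitem[Var20]{Var2}
Y.~Varshavsky, \emph{Local terms for transversal intersections},
arXiv:2003.06815.

\end{thebibliography}

\end{document}
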